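# Dominating diagonal-anchored rectangles: a ratio below two, and no approximation scheme

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A closed axis-parallel rectangle is *diagonal-anchored* if it meets the line $y=-x$ in exactly one corner, its *anchor*. We study Minimum Dominating Set (MDS) in the intersection graph of such rectangles. This is equivalent to MDS on diagonal-anchored L-frames [3].

**Previous results.** Pandit [15] proved that the problem is NP-hard. Bandyapadhyay, Maheshwari, Mehrabi and Suri [3] gave a PTAS when all rectangles lie on one side of the diagonal, and deduced a $(2+\varepsilon)$-approximation in general. To my knowledge these are still the best results. The APX-hardness result of [11] concerns unrestricted rectangles. The recent approximation schemes of [4] require bounded piercing degree, which anchored rectangles need not have.

The authors of [3] asked whether the ratio $2+\varepsilon$ can be improved, whether the problem has a PTAS or is APX-hard, and what the complexity of the one-sided problem is. We answer all three questions.

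**Theorem 1.** For every $\varepsilon>0$, MDS on diagonal-anchored rectangles has a deterministic polynomial-time $(15/8+\varepsilon)$-approximation. If no two rectangles on the same side share an anchor, the ratio is $89/54+\varepsilon<1.649+\varepsilon$.

**Theorem 2.** There is a constant $\varepsilon_0>0$ such that approximating MDS on diagonal-anchored rectangles within $1+\varepsilon_0$ is NP-hard.

**Theorem 3.** MDS is NP-hard even when all rectangles lie on one side of the diagonal.

The constant $\varepsilon_0$ is very small, and the exact approximation threshold remains open.

Section 3 proves Theorem 1. Section 4 proves Theorem 3, and derives Theorem 2 from a structured PCP theorem proved in Section 5. Apart from the model in Section 2, notation is local to each section.

**Tools.** We use the following published results.

* **Planar separators [14].** For every $\eta>0$, one can delete at most $\eta m$ vertices of an $m$-vertex planar graph, in polynomial time, so that every remaining component has $O(\eta^{-2})$ vertices.
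* **Low-degree test [12].** There is a constant $\kappa_0$ such that the following holds for finite fields with $|\mathbb F|\ge\kappa_0D$. Let $f:\mathbb F^k\to\mathbb F$, and let $P_{u,y}$ be univariate polynomials of degree at most $D$. If $\Pr_{u,y,t}[P_{u,y}(t)\ne f(u+ty)]\le\delta\le1/10$, then $f$ is within relative distance $2\delta$ of a polynomial of total degree at most $D$.
* **Monotone expanders [8].** There are constants $d_0,c_0>0$ such that, for every $m$, one can construct in polynomial time $d_0$ partial strictly increasing maps $\psi_j:[m]\to[m]$ with the following property. In the graph with edges $\{i,\psi_j(i)\}$, at least $c_0|S|$ edges leave each set $S$ with $|S|\le m/2$. (For bounded $m$, a path suffices.)

## 2. The model

We use the interval representation of [9]. A rectangle is described by a *sign* and a triple $(l,p,r)$. It is

$$[p,r]\times[-p,-l]\quad\text{for sign }+,\qquad [l,p]\times[-r,-p]\quad\text{for sign }-.$$

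We call $p$ its anchor and $[l,r]$ its interval. Comparing coordinates gives two rules.

* Rectangles of the same sign meet if and only if each one's anchor lies in the other's interval.
* Rectangles of opposite signs meet if and only if they have the same anchor.

A set *dominates* a rectangle if one of its members meets it. Every rectangle meets itself. We write $V^+$ and $V^-$ for the two sign classes, and $\mathrm{OPT}$ for the domination number.

## 3. The approximation algorithm

We first cut each side into small independent subproblems. We then round a linear program that couples the two sides. In expectation we pay twice for the lighter side of its solution, but only $7/4$ times for the heavier side.

Fix an integer $K\ge\max(6,117/\varepsilon)$. If $\mathrm{OPT}\le K$, we solve the instance by enumeration, so assume $\mathrm{OPT}>K$.

### 3.1 Cells

Scan the distinct anchors from left to right. Split them greedily into maximal runs, called *cells*, such that the rectangles anchored in a cell can be dominated by at most $K$ input rectangles. A single anchor needs only one rectangle, so this is well defined. It takes polynomial time. Let $m$ be the number of cells.

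**Lemma 4.** $m\le13\,\mathrm{OPT}/K$.

*Proof.* Let $J'$ consist of a cell other than the last, together with the next anchor. Let $[\alpha,\beta]$ be the convex hull of $J'$.

Consider the members of an optimal solution that meet a rectangle anchored in $J'$ but have none of $l,p,r$ in $[\alpha,\beta]$. Their intervals contain $[\alpha,\beta]$. Among those with a given sign and anchored on a given side of $J'$, the one with the nearest anchor meets every rectangle of $J'$ that the others meet. So four of them suffice for $J'$.

Since $J'$ needs more than $K$ dominators, at least $K-3$ optimal rectangles have one of $l,p,r$ in $[\alpha,\beta]$. Each real number lies in at most two of these hulls. Hence $(m-1)(K-3)\le6\,\mathrm{OPT}$, which gives the bound. ∎

For each cell $J$ and sign $\sigma$, put the following rectangles into a set $Z_0$, when they exist:

* **(a)** among the $\sigma$-rectangles anchored in $J$, one with largest $r$ and one with smallest $l$;
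* **(b)** among the $\sigma$-rectangles whose interval contains $J$, one with the nearest anchor to the left of $J$ and one with the nearest anchor to the right of $J$.

Thus $|Z_0|\le8m$. A rectangle is *live* if $Z_0$ does not dominate it.

A rectangle *$\sigma$-serves* a cell $J$ if it is anchored in $J$ or meets a live $\sigma$-rectangle anchored in $J$. If it does so from an anchor $p\notin J$, then it has sign $\sigma$, and we call $(p,J)$ a *$\sigma$-link*. It is a *right* link if $p<J$ and a *left* link otherwise.

**Lemma 5.** The following statements and their mirror images hold.

1. There are no right $\sigma$-links $(p,J)$ and $(p',J')$ with $p\le p'<J<J'$.
2. Let $t\in J$. The rectangles that are anchored left of $J$ and meet a live $\sigma$-rectangle anchored at $t$ are all anchored in one cell.

*Proof.* (1) Let $w$ be a live rectangle witnessing $(p,J)$. The rectangle at $p'$ that serves $J'$ has an interval containing $J$. So rule (b) chose a $\sigma$-rectangle $z$ whose interval contains $J$ and for which $l_w\le p\le p'\le p_z<p_w$. Then $z$ meets $w$, a contradiction.

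(2) Suppose two such rectangles $v,v'$ are anchored in cells $I<I'<J$, and let $w$ be a live $\sigma$-rectangle at $t$ that $v$ meets. Rule (a) chose a $\sigma$-rectangle $z$ in $I'$ with $r_z\ge r_{v'}\ge t$. Since $l_w\le p_v<p_z<t$, it meets $w$, a contradiction. ∎

### 3.2 Groups

**Lemma 6.** In polynomial time one can find a set $X$ of at most $m/K$ cells and, for each sign $\sigma$, a partition $\mathcal P^\sigma$ of the other cells into *groups*, such that:

1. each group has $O_K(1)$ cells;
2. no rectangle $\sigma$-serves cells in two different groups of $\mathcal P^\sigma$;
3. the rectangles anchored in any one cell outside $X$ together serve $O_K(1)$ cells, counting both signs.

*Proof.* For each sign $\sigma$, form a graph on the cells by joining $I$ and $J$ whenever there is a $\sigma$-link $(p,J)$ with $p\in I$. Place the cells in order on a line. Draw right links as arcs above the line and left links as arcs below it. By Lemma 5(1) no arcs cross, so the graph is planar and has at most $3m$ edges.

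Put $\Delta=24K$. Call a cell *heavy* if its degree exceeds $\Delta$ for some sign, and *light* otherwise. At most $12m/\Delta=m/(2K)$ cells are heavy.

Fix $\sigma$ and form a second graph. Its vertices are the light cells and the individual anchors of heavy cells. Its edges come from the $\sigma$-links that end in light cells. The same drawing shows that it is planar.

By Lemma 5(1) with $p=p'$, each anchor has at most one right and one left $\sigma$-link. So the anchor vertices have degree at most two. Replace each anchor vertex of degree two by an edge, and delete the other anchor vertices. This leaves a planar graph $H^\sigma$ on the light cells.

Find a set $C^\sigma$ of at most $m/(4K(\Delta+1))$ cells such that the components of $H^\sigma-C^\sigma$ have size $O_K(1)$. Let $X$ contain the heavy cells and, for both signs, the cells of $C^\sigma$ and all cells that receive a $\sigma$-link from them. Then $|X|\le m/K$. The groups of $\mathcal P^\sigma$ are the components of $H^\sigma-C^\sigma$ with the cells of $X$ removed.

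Properties (1) and (3) are immediate. For (2), consider where a rectangle is anchored.

* If it is anchored in a cell of $C^\sigma$, it $\sigma$-serves only cells of $X$.
* If it is anchored in another light cell, it $\sigma$-serves only that cell and its neighbours in $H^\sigma$.
* If it is anchored in a heavy cell, it $\sigma$-serves at most two light cells, and these are adjacent in $H^\sigma$.

In each case, the served cells outside $X$ lie in one group. ∎

Let $Z$ consist of $Z_0$ and at most $K$ dominators for each cell of $X$. Then

$$|Z|\le9m\le\varepsilon\,\mathrm{OPT}.$$

We regard groups of different signs as distinct objects. For $P\in\mathcal P^\sigma$, define:

* $D_P$, the set of live $\sigma$-rectangles anchored in $P$, which we call *targets*;
* $N_P$, the set of rectangles that $\sigma$-serve a cell of $P$.

It remains to dominate the targets. The set $N_P$ contains every rectangle that is anchored in $P$ or meets a member of $D_P$. Its members of sign $-\sigma$ are all anchored in $P$. For fixed $\sigma$, the sets $N_P$ are pairwise disjoint.

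**Lemma 7.** Let $R$ be a smallest set dominating all targets. Then $|R\cap N_P|\le B$ for every group $P$, where $B$ depends only on $K$.

*Proof.* Let $P\in\mathcal P^\sigma$, and suppose $v\in N_P$ is not anchored in $P$. Then $v$ has sign $\sigma$. By Lemma 6(2), its own cell lies in $X$, and all targets it meets lie in $D_P$.

Together with Lemma 6(1) and 6(3), this shows that all targets met by $N_P$ lie in $O_K(1)$ cells. We could replace $R\cap N_P$ by $K$ dominators for each of those cells, so minimality gives the bound. ∎

### 3.3 The linear program and its rounding

The program has a variable $x_v\ge0$ for each rectangle. For each group $P$, it also has a probability distribution $\mu_P$ on the sets $S\subseteq N_P$ that dominate $D_P$ and have size at most $B$. It minimizes $\sum_vx_v$ subject to two kinds of constraint:

* $\Pr_{S\sim\mu_P}[v\in S]=x_v$ for every $v\in N_P$;
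* for $P\in\mathcal P^+$ and $Q\in\mathcal P^-$, the set $S\cap N_P\cap N_Q$ has the same distribution under $\mu_P$ and under $\mu_Q$.

This is a linear program of polynomial size. By Lemma 7 its value is at most $\mathrm{OPT}$. Take an optimal solution and put $a=x(V^+)$ and $b=x(V^-)$. By symmetry, assume $a\le b$.

Draw the following samples independently: one sample $S_Q\sim\mu_Q$ for each $Q\in\mathcal P^-$, and two samples $S_P,S'_P\sim\mu_P$ for each $P\in\mathcal P^+$. Put

$$M=\bigcup_{Q\in\mathcal P^-}N_Q,\qquad Y=\bigcup_{Q\in\mathcal P^-}S_Q\ \cup\bigcup_{P\in\mathcal P^+}(S'_P\setminus M),\qquad A=\bigcup_{P\in\mathcal P^+}(S_P\cap V^+).$$

Let $W_t$ be the set of positive targets anchored at $t$. Let $T$ consist of those $v\in\bigcup_{P\in\mathcal P^+}(S_P\cap V^-)$ for which $Y$ fails to dominate $W_{p_v}$. The algorithm outputs

$$Z\cup Y\cup A\cup T.$$

The output is a dominating set. Indeed, $Y$ dominates the negative targets. A positive target $w\in D_P$ meets some $v\in S_P$. If $v$ is positive, then $v\in A$. Otherwise $p_v=p_w$, and either $Y$ dominates $w$ or $v\in T$.

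The saving over the factor two comes from the next lemma.

**Lemma 8.** For every anchor $t$, the set $Y$ dominates $W_t$ with probability at least $1/4$. If $|W_t|\le1$, the probability is at least $19/27$.

*Proof.* Assume $W_t\ne\emptyset$, and let $P\in\mathcal P^+$ contain the cell of $t$.

*Step 1: three blocks.* Partition $N_P$ into *blocks*: the sets $N_P\cap N_Q$ for $Q\in\mathcal P^-$, and the set $N_P\setminus M$. The intersections of $Y$ with different blocks are independent. By the consistency constraints, $Y\cap h$ is distributed as $S\cap h$ with $S\sim\mu_P$, for each block $h$.

The members of $N_P$ anchored in one cell $I$ lie in one block. If $I\notin X$, they lie in $N_Q$ for the negative group $Q$ containing $I$. If $I\in X$, they are positive, whereas positive members of $M$ are anchored outside $X$. So they lie in $N_P\setminus M$.

By Lemma 5(2), there are therefore blocks $h_0,h_L,h_R$ with the following property. A rectangle meeting a member of $W_t$ lies in $h_0\cup h_L$ if its anchor is at most $t$, and in $h_0\cup h_R$ if its anchor is at least $t$.

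If $|W_t|=1$, the probabilities that these at most three blocks dominate $W_t$ sum to at least one. All of them fail with probability at most $(2/3)^3=8/27$. This proves the second claim.

If the three blocks coincide, $Y$ always dominates $W_t$. Otherwise we may assume that $h_L\ne h_0$ and $h_R\ne h_0$: if one of them equals $h_0$, redefine it to be the other. We allow $h_L=h_R$.

*Step 2: prefixes and suffixes.* It suffices to dominate one member of $W_t$ for each inclusion-minimal interval. List these as $w_1,\dots,w_k$, with both interval endpoints increasing. A rectangle anchored left of $t$ meets a prefix of this list. One anchored right of $t$ meets a suffix. One anchored at $t$ meets the whole list.

Hence, for each $S$ in the support of $\mu_P$, we can choose $\theta\in\{0,\dots,k\}$ and **distinct** blocks $i\in\{h_0,h_L\}$ and $j\in\{h_0,h_R\}$ such that

$$S\cap i\text{ dominates }w_1,\dots,w_\theta,\qquad S\cap j\text{ dominates }w_{\theta+1},\dots,w_k.$$

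If a single block does all the work, take $\theta\in\{0,k\}$ and give the empty task to another block.

*Step 3: the probability bound.* Represent $\mu_P$ as a step function $S(\omega)$ of a uniform $\omega\in(0,1)$, arranged so that $\theta(\omega)$ is nondecreasing. For the at most three relevant blocks, we may take $Y\cap h=S(\omega_h)\cap h$ with independent uniform $\omega_h$.

Say that $h$ *covers* a point $s\in[0,1]$ if

$$\bigl(i(\omega_h)=h\text{ and }s<\omega_h\bigr)\quad\text{or}\quad\bigl(j(\omega_h)=h\text{ and }s>\omega_h\bigr).$$

Let $c_h(s)$ be the probability of this event. Then $\sum_hc_h(s)=(1-s)+s=1$.

The uncovered points form a closed interval, possibly empty. If it is empty, there are blocks $h,h'$ with $i(\omega_h)=h$, $j(\omega_{h'})=h'$ and $\omega_h>\omega_{h'}$. Then $\theta(\omega_h)\ge\theta(\omega_{h'})$, so $Y$ dominates $W_t$.

Let $\varphi$ be the probability that the interval is nonempty. Its left endpoint is either $0$, or a point $s=\omega_h$ with $h=i(s)$ that no other block covers. The right endpoint has the symmetric description. Thus

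$$\varphi=\prod_h(1-c_h(0))+\int_0^1\prod_{h\ne i(s)}(1-c_h(s))\,ds,$$

$$\varphi=\prod_h(1-c_h(1))+\int_0^1\prod_{h\ne j(s)}(1-c_h(s))\,ds.$$

The numbers $c_h(0)$ sum to one and vanish outside $\{h_0,h_L\}$, so the product at $0$ is at most $1/4$. The same holds at $1$.

For fixed $s$, let $z$ be the value of $c_h(s)$ for the block other than $i(s)$ and $j(s)$, or $0$ if there is none. The two integrands sum to

$$\bigl(2-c_{i(s)}(s)-c_{j(s)}(s)\bigr)(1-z)=(1+z)(1-z)\le1.$$

Adding the two formulas gives $2\varphi\le\frac14+\frac14+1$, so $\varphi\le\frac34$. ∎

**Proof of Theorem 1.** Each rectangle $v$ lies in $Y$ with probability at most $x_v$, so $\mathbb E|Y|\le a+b$. Also $\mathbb E|A|\le a$. The samples $S_P$ for $P\in\mathcal P^+$ are independent of $Y$, so Lemma 8 gives $\mathbb E|T|\le\frac34b$. Since $a\le b$,

$$\mathbb E\bigl(|Y|+|A|+|T|\bigr)\le2a+\tfrac74b\le\tfrac{15}8(a+b)\le\tfrac{15}8\mathrm{OPT}.$$

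If no two rectangles of the same sign share an anchor, the bound becomes $2a+\frac{35}{27}b\le\frac{89}{54}\mathrm{OPT}$. Adding $Z$ costs at most $\varepsilon\,\mathrm{OPT}$.

Finally, $|Y|+|A|+|T|$ is a sum of polynomially many indicators. Each depends on at most four samples, and each sample has polynomial support. So the method of conditional expectations derandomizes the algorithm in polynomial time. ∎

## 4. The hardness reductions

### 4.1 A two-row gadget

A *monotone matching* is the set of pairs $(i,\psi(i))$ of a partial strictly increasing map $\psi$. Suppose we are given:

* a monotone matching $F\subseteq[N]^2$ whose pairs $(i,j)$ satisfy $i\le j$;
* a monotone matching $G\subseteq[N]^2$ whose pairs $(i,j)$ satisfy $i\ge j$;
* a family of *runs* $\{i,\dots,i'\}\subseteq[N]$ with distinct first elements.

Put $r_i=j$ if $(i,j)\in F$, and $r_i=i$ if there is no such pair. Put $s_j=i$ if $(i,j)\in G$, and $s_j=j$ if there is no such pair. The gadget consists of the following rectangles, all of one sign.

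| Rectangle | Triple $(l,p,r)$ |
|---|---|
| $U_i$, for $i\in[N]$ | $(-i,\,-i,\,r_i)$ |
| $V_j$, for $j\in[N]$ | $(-s_j,\,j,\,j)$ |
| $f_{ij}$, for $(i,j)\in F$ | $(-i,\,j-\frac12,\,j)$ |
| $g_{ij}$, for $(i,j)\in G$ | $(-i,\,-i+\frac12,\,j)$ |
| $c_{ii'}$, for a run $\{i,\dots,i'\}$ | $(-i',\,-i+\frac14,\,-i+\frac14)$ |

We call $U_i,V_j$ *variable rectangles* and the others *clause rectangles*. All coordinates in this section are multiples of $1/4$. Extending every interval by $1/8$ at both ends makes the rectangles nondegenerate and changes no adjacency.

**Lemma 9.**

1. Among the variable rectangles, $f_{ij}$ and $g_{ij}$ meet exactly $U_i$ and $V_j$, and $c_{ii'}$ meets exactly $U_i,\dots,U_{i'}$.
2. If $(i,j)\in F\cup G$, then $U_i$ meets $V_j$.
3. The only meeting pairs of distinct clause rectangles are $\{f_{ii},g_{ii}\}$, and $\{c_{ii'},g_{kj}\}$ with $i<k\le i'$.

*Proof.* (1) The rectangle $f_{ij}$ meets $V_k$ exactly when $j-\frac12\le k\le j$. It meets $U_k$ exactly when $k\le i$ and $r_k\ge j$. For $k<i$ we have $r_k<j$, either by monotonicity or because $r_k=k<i\le j$. The case of $g_{ij}$ is symmetric. The interval of $c_{ii'}$ contains exactly the variable anchors $-i',\dots,-i$, and each corresponding interval contains $-i+\frac14$.

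(2) For a pair in $F$ we have $r_i=j$ and $s_j\ge j\ge i$. The case of $G$ is symmetric.

(3) For two clause rectangles of the same kind, one anchor lies outside the other's interval. The anchor of an $f$-rectangle is positive, so it lies in no interval of a $c$-rectangle. If $f_{ij}$ meets $g_{i'j'}$, then $i'\le i\le j\le j'\le i'$, so all four indices are equal. Finally, the anchor of $g_{kj}$ lies in the interval of $c_{ii'}$ only if $i<k\le i'$. ∎

### 4.2 Proof of Theorem 3

Vertex Cover is NP-hard on planar graphs of maximum degree three [13]. Such a graph has a planar orthogonal grid drawing of polynomial area, computable in polynomial time [17]. Modify the drawing and the graph as follows.

1. Refine the grid and add small detours so that every edge contains a horizontal segment. Then scale by four.
2. Subdivide the edges at all integer points. Where needed, add one more vertex inside a horizontal segment, so that each original edge is subdivided an even number of times.
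3. To every vertex with no vertical edge, attach a pendant path of two new vertices going straight up in unit steps. The scaling leaves room for it.

Each pair of subdivisions and each pendant path raises the vertex cover number by exactly one. So it suffices to encode Vertex Cover on the resulting graph $H$.

Number the vertices of $H$ by height, breaking ties from left to right. Write each vertical edge as $(i,j)$, where $i$ is its endpoint at even height. Those with $i<j$ form a monotone matching $F$, and those with $i>j$ form a monotone matching $G$. Each horizontal edge lies at even height and is a run $\{i,i+1\}$. Build the gadget, keeping $U_i$ only for vertices at even height and $V_j$ only for vertices at odd height.

A vertex cover dominates the clause rectangles by Lemma 9(1). It dominates the variable rectangles by Lemma 9(2), since every vertex has a vertical edge.

Conversely, take a dominating set. The only meeting pairs of clause rectangles are $\{c_{i,i+1},g_{i+1,j}\}$. These pairs are disjoint, and both edges of a pair contain vertex $i+1$. Replace each chosen clause rectangle by an endpoint of its edge, using the common endpoint if it belongs to such a pair. The result is a vertex cover that is no larger. So the two optima are equal. ∎

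### 4.3 Proof of Theorem 2

Call a CNF formula *$d$-ordered* if it comes with linear orders on its variables and on its clauses, and with a partition of its variable–clause incidences into $d$ monotone matchings. Clauses are nonempty and contain no variable twice. In such a formula, each clause has at most $d$ literals and each variable occurs at most $d$ times. Section 5 proves the following.

**Theorem 10.** There are constants $d$ and $\delta>0$ such that it is NP-hard to distinguish satisfiable $d$-ordered formulas from those in which every assignment violates at least a $\delta$ fraction of the clauses.

Take such a formula with $m$ clauses and variables $x_1,\dots,x_n$, each of which occurs.

**Layers.** We spread the matchings over layers, in the spirit of Kannan's unraveling (see [10]). List the literals $x_1,\bar x_1,\dots,x_n,\bar x_n$, followed by one *slot* for each literal occurrence, clause by clause. The list has length $W\le3dm$. The $k$th incidence matching gives a monotone matching $M_k$ from literal positions to slots.

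Put $N=(d+1)W$. Define a formula $\Psi$ on variables $u_i,v_i$ for $i\in[N]$. Its positive clauses are:

* **(P1)** $u_i\vee v_i$ for $i\le N$;
* **(P2)** $u_i\vee v_{i+W}$ for $i\le dW$;
* **(P3)** for each original clause, $\bigvee_su_{dW+s}$ over its slots $s$.

Its negative clauses are:

* **(N1)** $\bar u_i\vee\bar v_i$ for $i\le N$;
* **(N2)** $\bar u_{kW+s}\vee\bar v_{(k-1)W+\ell}$ for $k\in[d]$ and $(\ell,s)\in M_k$;
* **(N3)** $\bar u_{2h-1}\vee\bar u_{2h}$ for $h\le n$.

Suppose the original formula is satisfiable. For $0\le k\le d$, give $u_{kW+s}$ the truth value of the literal at position $s$, and put $v_i=\bar u_i$. This satisfies $\Psi$.

Conversely, given an assignment to $\Psi$, put $x_h=u_{2h-1}$. Clauses (P1) and (N1) say that $v_i=\bar u_i$. With (P2) and (N2), they give the following chain for each $(\ell,s)\in M_k$:

$$u_{dW+s}\Rightarrow\dots\Rightarrow u_{kW+s}\Rightarrow u_{(k-1)W+\ell}\Rightarrow\dots\Rightarrow u_\ell.$$

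Given (N3), $u_\ell$ implies that the literal at position $\ell$ is true. So each violated original clause forces a violation of its clause (P3), or of a clause used in these implications for one of its slots.

Each clause of $\Psi$ is involved for at most $d$ original clauses. Hence, in a no-instance, every assignment violates at least $\delta m/d=\Omega(N)$ clauses of $\Psi$.

**Rectangles.** Build a positive gadget with $F$ given by (P2), $G$ by (P1), and runs by (P3). Build a negative gadget with $F$ given by (N1), $G$ by (N2), and runs by (N3). All four matchings are monotone and satisfy the required inequalities.

Each variable of $\Psi$ now has one positive and one negative rectangle at a common integer anchor $p$. Add a positive *guard* $(p,p,p)$ at each of these $2N$ anchors. A guard meets only rectangles with the same anchor.

If $\Psi$ is satisfiable, choose the positive rectangle of each true variable and the negative rectangle of each false one. This is a dominating set of size $2N$.

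Conversely, take a dominating set of size $2N+e$. Because of the guards, it has a member at every variable anchor. Designate one member at each of these anchors, and set the variable to true exactly when that member is positive.

Clause anchors are not integers, so a clause rectangle meets no guard and no variable rectangle of the opposite sign. By Lemma 9(1), the rectangle of a violated clause therefore meets no designated member. It must meet one of the other $e$ members.

Every rectangle meets $O(d)$ clause rectangles. For clause rectangles of its own sign this follows from Lemma 9, and at most one of the opposite sign shares its anchor. So only $O(de)$ clauses are violated. In a no-instance this gives $e=\Omega(N)$, a constant multiplicative gap. ∎

## 5. Proof of Theorem 10

We use standard PCP ingredients: composition [2], the low-degree framework of [1], polynomial division to certify vanishing [6], the long code [5], and expander replacement [16]. The additional work is to make all queries order-preserving. For hardness in the related setting of bounded twin-width, see [7]; we do not use that work.

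### 5.1 Systems and testers

Let $\Gamma=\mathbb Z_{p_1}\times\dots\times\mathbb Z_{p_\rho}$, and call $\rho$ its *rank*. A permutation $\pi$ of $\Gamma$ is *triangular* if

$$\pi(x)_i=x_i+c_i(x_1,\dots,x_{i-1})$$

for some functions $c_i$.

A *system* over $\Gamma$ has unknown *tables* $T:\Gamma\to\Sigma$ and a sequence of *rounds*. Each round has a nonempty list of *queries* $(T,\pi)$ with $\pi$ triangular. For each $x\in\Gamma$, the round has one constraint on the queried values $T(\pi(x))$. We require that **the rounds querying any given table are consecutive**.

A system has *width* $q$ if each round has at most $q$ queries. It has *complexity* $N$ if $\Sigma=\{0,1\}^N$ and each constraint is given by a circuit with at most $N$ gates of fan-in two. Its *gap* is the least fraction of constraints violated by any assignment.

A *$(q,N)$-tester* has a group $\Gamma'$, an encoding $E$ of $N$-bit strings as tables over $\Gamma'$, and a decoding $\operatorname{Dec}$ of tables as $N$-bit strings. For each circuit $C(a_1,\dots,a_q)$ with $N$-bit arguments and at most $N$ gates, it provides a system $\mathcal S_C$ over $\Gamma'$. This system has input tables $T_1,\dots,T_q$ and auxiliary tables, and satisfies the following.

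* **(T1)** Its width is bounded in terms of $q$. Every query is a translation, and every round queries every input table. Only the translation vectors and the constraint predicates depend on $C$.
* **(T2)** If $C(a_1,\dots,a_q)=1$, then $T_i=E(a_i)$ extends to a satisfying assignment.
* **(T3)** If an assignment violates at most a fraction $\delta_0=1/100$ of the constraints, then $C(\operatorname{Dec}T_1,\dots,\operatorname{Dec}T_q)=1$.

Throughout, $q$ is a constant and $N$ is sufficiently large.

**Lemma 11.** There is a $(q,N)$-tester of rank $O(\log N/\log\log N)$ and complexity $(\log N)^{O(1)}$, constructible in time $N^{O(1)}$.

*Proof.* Put

$$h=\lceil\log N\rceil,\qquad k=\lceil\log N/\log h\rceil,\qquad s=3(q+1),\qquad D=(s+3)kh.$$

Choose a prime $p=O(D)$ with $p\ge\max(\kappa_0,2s+2)D$. Let $\mathbb F=\mathbb F_p$, $H=\{0,\dots,h-1\}$ and $\Gamma'=\mathbb F^{3k}$. Then $|\Gamma'|=N^{O(1)}$. Write points as $u=(u_1,u_2,u_3)$ with $u_j\in\mathbb F^k$.

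*Intended tables.* Since $h^k\ge N$, a computation of $C$ can be written as functions $a_1,\dots,a_{q+1}:H^k\to\{0,1\}$. The first $q$ hold the arguments and the last holds the gate values. Unused positions are zero.

Let $\hat a_i$ be the interpolating polynomial of degree less than $h$ in each variable. We use $s$ tables $A_{ij}$, with intended values $A_{ij}(u)=\hat a_i(u_j)$. The input tables are $T_i=A_{i1}$ for $i\le q$, so $E(a)(u)=\hat a(u_1)$.

For $u\in H^{3k}$, read a vector $z\in\{0,1\}^s$ as claiming that $a_i(u_j)=z_{ij}$. Call $z$ *valid at $u$* if:

* its claims agree whenever $u_j=u_{j'}$;
* they respect every gate all of whose wires they mention;
* they give the output wire the value $1$ if they mention it.

Interpolate a polynomial $\Phi_0(u,z)$ that is $0$ on valid pairs and $1$ on invalid pairs, has degree less than $h$ in each coordinate of $u$, and is multilinear in $z$. Let $\Phi_1,\dots,\Phi_s$ be the polynomials $z_{ij}^2-z_{ij}$.

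For an accepting computation, each $\Phi_e(u,A(u))$ has degree at most $D$ and vanishes on $H^{3k}$. Dividing successively in the coordinates $u^{(1)},\dots,u^{(3k)}$ gives polynomials $Q_{ec}$ of degree at most $D$ with

$$\Phi_e(u,A(u))=\sum_{c=1}^{3k}Q_{ec}(u)\prod_{b\in H}(u^{(c)}-b)\qquad(0\le e\le s).\tag{1}$$

Store all the $Q_{ec}$ in one vector-valued table $Q$, and write $F=(A,Q)$. For each $y\in\Gamma'$, add a table $\Lambda_y$. Its entry at $u$ is a vector of univariate polynomials of degree at most $D$, intended to be $t\mapsto F(u+ty)$. Bit strings are read as vectors over $\mathbb F$ by reducing modulo $p$ and ignoring padding.

*Constraints.* The rounds are the pairs $(y,t)\in\Gamma'\times\mathbb F$ in lexicographic order. Let $y^j$ be $y$ with its $j$th block set to zero. The constraint at $u$ checks:

* **(i)** $\Lambda_y(u)(t)=F(u+ty)$;
* **(ii)** $A_{ij}(u)=A_{ij}(u+y^j)$ for all $i,j$;
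* **(iii)** the equations (1) at $u$.

Properties (T1) and (T2) hold, and the rounds querying each table are consecutive. For fixed $u$, the at most $2^s$ coefficients of $\Phi_0(u,\cdot)$ can be precomputed in polynomial time. This gives the stated complexity and running time.

*Soundness.* To decode a table, take a nearest polynomial of degree at most $D$. Read its values at the $N$ argument positions in $H^k\times\{0\}\times\{0\}$, replacing non-Boolean values by zero.

Suppose at most a $\delta_0$ fraction of the constraints fail. By (i) and the low-degree test, each linear combination $\lambda\cdot F$ is within $2\delta_0$ of a polynomial $g_\lambda$ of degree at most $D$.

The polynomials $g_{\lambda+\lambda'}$ and $g_\lambda+g_{\lambda'}$ agree on at least a $1-6\delta_0>D/p$ fraction of points, so they are equal. Since the field is prime, $g_\lambda=\lambda\cdot G$ for a single vector $G$ of polynomials. Wherever $F\ne G$, at least half of all $\lambda$ detect the difference. Hence $F$ and $G$ differ on at most a $4\delta_0$ fraction of points.

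Checks (ii) and (iii) read $F$ at four points, each uniformly distributed. So $G$ passes them with probability at least $1-17\delta_0>1/2$. For $G$, these checks are polynomial equations in $(u,y)$ of degree at most $(s+1)D\le p/2$. By the Schwartz–Zippel lemma they hold identically.

Thus the $A_{ij}$-component of $G$ depends only on $u_j$, and these components form a valid Boolean vector at every point of $H^{3k}$. The points with $u_1=u_2=u_3$ show that the three components with a given $i$ define the same function $a_i$. Every gate is checked at some point, so these functions form an accepting computation. Finally, each of these components is the unique nearest polynomial to its table. So the arguments of the computation are $\operatorname{Dec}T_1,\dots,\operatorname{Dec}T_q$. ∎

**Lemma 12.** There is a $(q,N)$-tester with Boolean tables and rank $2^{qN}$, constructible in time $2^{O(2^{qN})}$.

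*Proof.* Let $\Gamma'$ be the additive group of functions $f:(\{0,1\}^N)^q\to\mathbb F_2$. In particular, $C\in\Gamma'$. Put $E(a)(f)=f(a,\dots,a)$. There is one auxiliary table $U$, intended to be $U(f)=f(a_1,\dots,a_q)$.

Write $\partial_fT(x)=T(x+f)+T(x)$ and $f_i(a_1,\dots,a_q)=f(a_i,\dots,a_i)$. The rounds are the pairs $(f,g)\in\Gamma'\times\Gamma'$. The constraint at $x$ checks that $\partial_fT(x)=\partial_fT(x+g)$ for every table $T$, and that

$$\partial_{fg}U(x)=\partial_fU(x)\,\partial_gU(x),\qquad\partial_CU(x)=1,\qquad\partial_fT_i(x)=\partial_{f_i}U(x)\quad(i\le q).$$

Properties (T1) and (T2) are immediate.

Suppose at most a $\delta_0$ fraction of the constraints fail. By the first check, the fourth powers of the Fourier coefficients of $(-1)^T$ sum to at least $1-2\delta_0$. By Parseval's identity, some coefficient has absolute value at least $1-2\delta_0$. So each table $T$ is within $\delta_0$ of a unique affine function. Let $\ell_T$ be its linear part.

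For each fixed $f$, we have $\partial_fT(x)=\ell_T(f)$ for all but a $2\delta_0$ fraction of $x$. Consequently, each of the equations

$$\ell_U(fg)=\ell_U(f)\ell_U(g),\qquad\ell_U(C)=1,\qquad\ell_{T_i}(f)=\ell_U(f_i)$$

fails with probability at most $7\delta_0<1/4$. A nonzero linear or bilinear form over $\mathbb F_2$ is nonzero with probability at least $1/4$. So these equations always hold.

A nonzero multiplicative linear functional takes the value $1$ on exactly one point indicator. Hence $\ell_U$ is evaluation at some $(a_1,\dots,a_q)$. It follows that $C(a_1,\dots,a_q)=1$ and $\ell_{T_i}=E(a_i)$. Define $\operatorname{Dec}T=a$ if $T$ is within $\delta_0$ of an affine function with linear part $E(a)$, and $\operatorname{Dec}T=0$ if there is no such $a$. This gives (T3). ∎

### 5.2 Composition

Take a system over $\Gamma$ of width $q$ and complexity $N$, and a $(q,N)$-tester over $\Gamma'$. Repeat queries if necessary so that each round has exactly $q$. We build a system over $\Gamma\times\Gamma'$.

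Replace each old table $T$ by a table $\hat T$ whose row $\hat T(x,\cdot)$ is intended to be $E(T(x))$. For each old round $r$, add fresh copies of the tester's auxiliary tables, also with one row for each $x\in\Gamma$.

The new rounds are the pairs $(r,r')$ of an old round and a tester round, in lexicographic order. Let $C$ be the old constraint at $(r,x)$, and let $(T_j,\pi_j)$ be the queries of round $r$. The constraint of round $(r,r')$ at $(x,x')$ is the constraint of $\mathcal S_C$ at $(r',x')$. It is applied to the input rows $\hat T_j(\pi_j(x),\cdot)$ and to row $x$ of the auxiliary tables of $r$.

Every new query has the form $(x,x')\mapsto(\pi(x),x'+c(x))$, so it is triangular. By (T1), the width stays bounded and each table is queried in consecutive rounds. By (T2), satisfiability is preserved. Decoding every row and applying (T3) shows that the new gap is at least $\delta_0$ times the old gap.

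Now view a Circuit-SAT instance of size $n$ as a system over the trivial group with one constraint. Compose three times with Lemma 11. The complexity falls to $N=(\log\log\log n)^{O(1)}$, so $2^{qN}=(\log n)^{o(1)}$. Then compose with Lemma 12.

In polynomial time, this gives a Boolean system of constant width, which we again call $q$, and of rank

$$\rho=O(\log n/\log\log n).$$

It is satisfiable if the circuit is. Otherwise its gap is at least $\gamma=\delta_0^4$.

### 5.3 Making the queries increasing

A triangular map fails to preserve lexicographic order only because coordinates wrap around. We pass to a larger group in which this is rare. Put

$$L=\lceil10q\rho/\gamma\rceil,\qquad\tilde\Gamma=\prod_i\mathbb Z_{L^2p_i}.$$

Its size $|\Gamma|L^{2\rho}$ is polynomial in $n$, by the bound on $\rho$. Let $z\mapsto\bar z$ be reduction from $\tilde\Gamma$ to $\Gamma$. Lift each triangular map to the permutation

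$$\tilde\pi(z)_i=z_i+c_i(\bar z_1,\dots,\bar z_{i-1}),\qquad0\le c_i<p_i.$$

For an integer vector $e$, put $\tau_e(z)=z+(p_ie_i)_i$.

The new tables are defined on $\tilde\Gamma$. The new rounds are the pairs $(r,e)$ with $e\in\{0,\dots,L-1\}^\rho$, in lexicographic order. The constraint at $z$ checks:

* the old constraint at $(r,\bar z)$, applied to the values $T(\tilde\pi(z))$;
* the equality $T(z)=T(\tau_e(z))$ for each table $T$ of round $r$.

The width is at most $3q$. A satisfying assignment lifts by $z\mapsto T(\bar z)$.

For soundness, take any assignment to the new tables. Let $\eta_r$ be its violated fraction in the rounds $(r,\cdot)$, and let $\eta$ be the average of the $\eta_r$.

Choose $o\in\tilde\Gamma$ uniformly. Let $\xi(x)$ be the unique lift of $x\in\Gamma$ in the window $o+\prod_i\{0,\dots,p_i-1\}$. We use $T\circ\xi$ as an assignment to the old system.

Fix a query $(T,\pi)$ of round $r$, and choose $x\in\Gamma$ uniformly. Each of the points

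$$\xi(x),\qquad z'=\xi(\pi(x)),\qquad z''=\tilde\pi(\xi(x))$$

is uniform in $\tilde\Gamma$. Moreover, $z''=\tau_b(z')$ for some $b\in\{0,1\}^\rho$ depending on $(o,x)$.

Choose $e$ uniformly and put $e'=(e+b)\bmod L$. Each of $e,e'$ is uniform and independent of $(o,x)$. With probability at least $1-\rho/L$ we have $e'=e+b$, and then $\tau_e(z'')=\tau_{e'}(z')$. Therefore

$$\Pr[T(z')\ne T(z'')]\le2\eta_r+\rho/L.$$

In a no-instance, a union bound over the queries and averaging over $r$ give

$$\gamma\le(1+2q)\eta+q\rho/L,\qquad\text{so}\qquad\eta\ge\frac{3\gamma}{10q}.$$

Identify $\tilde\Gamma$ with the integer box $\prod_i\{0,\dots,L^2p_i-1\}$, ordered lexicographically. Delete the constraints at all points $z$ with $z_i\ge(L^2-L)p_i$ for some $i$. This removes at most a fraction $\rho/L\le\gamma/(10q)$ of the constraints.

At the remaining points no query wraps around, and every query map is **strictly increasing**. Indeed, if two points first differ in coordinate $i$, the map adds the same amounts to their first $i$ coordinates.

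### 5.4 Bounding the occurrences

Renumber the rounds as $r=1,2,\dots$. Call each pair $(r,z)$ with $z\in\tilde\Gamma$ a *site*, and order the sites lexicographically. In a no-instance, every assignment violates constraints at a fraction at least $\gamma/(5q)$ of the sites.

For each table $T$ of round $r$, place a Boolean copy of $T(z)$ at site $(r,z)$. The constraints of round $r$ now read that round's copies. Each copy is read by at most $3q$ of them.

Put a monotone expander on the interval of rounds that query $T$. For each expander edge $\{r,\psi_j(r)\}$ and each $z$, add an equality constraint between the two corresponding copies of $T(z)$. Place it at site $(r,z)$. Satisfiability is preserved.

Given an assignment to the copies, assign each table entry its majority value. Let $e$ be the total number of copies that disagree with that value. Expansion forces at least $c_0e$ violated equalities, and changing those copies affects at most $3qe$ of the other constraints. So in a no-instance, the number of violated constraints is still at least a constant times the number of sites.

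Replace each constraint by $O(1)$ clauses, one for each falsifying assignment to its variables. Each site now holds $O(1)$ variables and $O(1)$ clauses, so the gap remains constant. Order variables and clauses by site, breaking ties arbitrarily.

It remains to partition the incidences. Every round queries at most $3q$ tables, and each table occupies an interval of rounds. So we can colour the tables greedily with $3q$ colours, such that tables of the same colour occupy disjoint intervals.

A clause at site $(r,z)$ reads variables only at sites given by the following $O(1)$ partial maps:

* the identity;
* for each query index $j$, the map $(r,z)\mapsto(r,\pi_{r,j}(z))$ on the undeleted points, where $\pi_{r,j}$ is the $j$th query map of round $r$;
* for each colour and expander index $j$, the map $(r,z)\mapsto(\psi_j(r),z)$, using the expander of the table of that colour in round $r$.

Each of these maps is strictly increasing. Classify every incidence by one map that produces it, and by the positions of its clause and variable within their sites. There are $O(1)$ classes, and each is a monotone matching. This proves Theorem 10 and completes the proof of Theorem 2. ∎
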